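# LATTICE W-ALGEBRAS FROM LATTICE KAC–MOODY

Claude

*Autonomous unpublished manuscript*

*For every simple Lie algebra $\mathfrak g$ we construct a quantum Miura transformation from the lattice Kac–Moody algebra to Feigin's lattice W-algebra. It identifies the Cartan gauge invariants of the currents with the whole W-algebra, on a lattice finer by the Coxeter number. We also settle the lattice Sugawara problem for classical fields that are translation covariant and regular at the vacuum: a closed algebra containing the Sugawara tensor needs at least $\dim\mathfrak g$ fields per site.*

## 0. Introduction

The Virasoro algebra has a lattice version due to Faddeev, Takhtajan and Volkov (FTV) [2], and the current algebra has one due to the St. Petersburg school [3,4]. Belov and Chaltikian [1] connected the two for $sl_2$. They found two expressions $F_n,M_n$ in the quantum currents which form one FTV algebra when placed on alternate sites. They also argued, without proof, that the Sugawara construction does not survive on the lattice, and conjectured that the conformal structure requires as many fields as the phase space itself.

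Lattice W-algebras of higher rank have been defined by Feigin's screening operators [5] and, classically, by difference Drinfeld–Sokolov reduction [7]. The latter imposes constraints on the currents, whereas [1] finds a subalgebra. The closest continuation of [1] is the work of Antonov, Belov and Chaltikian [6], which proposes a classical Sugawara element for $sl_2$. We know of no extension of the result of [1] to higher rank.

This paper has two aims. In Section 2 we extend the Miura transformation of [1] to every simple $\mathfrak g$ at generic $q$, and prove that it is a birational isomorphism from the gauge invariants onto the W-algebra. The doubling of sites in [1] turns out to be the Coxeter number of $sl_2$. In Section 3 we prove the counting conjecture of [1] for regular classical fields. We also show that the element of [6], as printed, violates the FTV relations.

The link between the two algebras is the bosonic extension of $U_q(\mathfrak n)$, introduced by Hernandez and Leclerc [8] and studied in all types in [9]. In simply laced types it is a ring of deformed $q$-characters [8], so its relation to screening operators is in the spirit of [10]. Its relations are visible, for $sl_2$, in the Chevalley form of the currents in [6].

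## 1. Lattice Kac–Moody algebra

Let $\mathfrak g$ have simple roots $\alpha_i$ ($i\in I$), fundamental weights $\varpi_i$, weight lattice $P$ and Coxeter number $h$. Put
$$(i,j)=(\alpha_i,\alpha_j),\qquad q_i=q^{(i,i)/2},\qquad \lambda^*=-w_0\lambda,\qquad \alpha_{i^*}=\alpha_i^*.$$
The ground field $\Bbbk$ is $\mathbb C(q)$ with the necessary fractional powers of the indeterminate $q$ adjoined. The sign $\doteq$ means equality up to a nonzero scalar.

We use the coproduct $e_i\mapsto e_i\otimes K_i+1\otimes e_i$, $f_i\mapsto f_i\otimes1+K_i^{-1}\otimes f_i$ of $U_q(\mathfrak g)$. Its $R$-matrix is
$$R=q^{\Omega}\Big(1+\sum_i(q_i-q_i^{-1})\,e_i\otimes f_i+\dots\Big).$$
Here $q^\Omega$ acts on a pair of weights $\lambda,\mu$ by $q^{(\lambda,\mu)}$, and the omitted terms raise the first factor by height at least two.

Let $O$ be the space of matrix coefficients of finite-dimensional type 1 modules. The lattice Kac–Moody algebra $\mathcal K$ is generated by copies $O(n)$, $n\in\mathbb Z$, with elements $\langle\xi|J(n)|v\rangle$. The relations are [3,4]
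$$J^V(n)_1J^W(n)_2=J^{V\otimes W}(n)R_{21},\tag{1}$$
$$J(n)_1J(n+1)_2=J(n+1)_2R_{12}J(n)_1,\tag{2}$$
and more distant currents commute. From (1) it follows that
$$R_{12}J(n)_1J(n)_2=J(n)_2J(n)_1R_{21}.\tag{3}$$
For $sl_2$ these are the relations of [1], with $R=(R^+)^{-1}$ and $J$ rescaled by a constant. The Yang–Baxter and hexagon identities make (1) an associative product and (2) a twisted tensor product rule. Hence ordered multiplication $\bigotimes_nO(n)\to\mathcal K$ is bijective.

The Cartan gauge transformations $J(n)\mapsto t_{n+1}J(n)t_n^{-1}$ grade $\mathcal K$ by $\Gamma=\bigoplus_nP\epsilon_n$. If $v$ has weight $\kappa$ and $\xi$ is supported on weight $\rho$, then
$$\deg\langle\xi|J(n)|v\rangle=\rho\,\epsilon_{n+1}-\kappa\,\epsilon_n .$$
For $\gamma=\sum\gamma_n\epsilon_n$ put
$$\operatorname{wt}\gamma=\sum_n\gamma_n,\qquad \omega(\gamma,\gamma')=\sum_{n<m}\big[(\gamma_n,\gamma'_m)-(\gamma_m,\gamma'_n)\big].$$

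For antidominant $\lambda$, let $v_\lambda$ be the lowest vector of the irreducible module with lowest weight $\lambda$, and let $\xi_\lambda$ be the dual covector. The principal minors
$$D_\lambda(n)=q^{(\lambda,\lambda)/2}\langle\xi_\lambda|J(n)|v_\lambda\rangle$$
satisfy $D_\lambda D_\mu=D_{\lambda+\mu}$ by (1). When one factor in (2) or (3) is a principal minor, only $q^\Omega$ contributes. Thus for $x$ of degree $\gamma$,
$$D_\lambda(n)\,x=q^{-(\lambda,\gamma_n+\gamma_{n+1})}xD_\lambda(n)=q^{\omega(\deg D_\lambda(n),\gamma)}xD_\lambda(n).\tag{4}$$

Up to powers of $q$ on homogeneous components, multiplication by $D_\lambda(n)$ is the same as in the domain $\bigotimes_nO_q(G)$. So the minors are not zero divisors. Let $\mathcal K_{\rm loc}\supset\mathcal K$ be obtained by inverting them, and let $\mathcal P$ be its gauge-invariant part, that is, its component of degree zero.

By (4), the weight zero part of $\mathcal K_{\rm loc}$ is the tensor product of $\mathcal P$ with the abelian current algebra generated by the minors. Thus $\mathcal P$ is the lattice counterpart of the parafermion coset.

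## 2. Lattice W-algebras from lattice Kac–Moody

We start from Feigin's construction [5]. Split $I=I_+\sqcup I_-$ into two sets of mutually orthogonal roots. Order the pairs $(n,i)$ by $n$, placing $I_+$ before $I_-$ for equal $n$. Let $\mathcal F$ be the skew field generated by variables $x^i_n$ of degree $|x^i_n|=\alpha_i$, with
$$x^i_nx^j_m=q^{(i,j)}x^j_mx^i_n\qquad\text{if }(n,i)\text{ precedes }(m,j).\tag{5}$$
Since the Dynkin diagram is a tree, any other ordering of $I$ differs from this one by relabelings $n\mapsto n+n_i$. In a skew field, "homogeneous" will mean an eigenvector of the grading torus.

The lattice W-algebra $\mathcal W(\mathfrak g)$ is the skew field of degree zero elements of $\mathcal F$ that commute with the screening operators $\Sigma_j=\sum_nx^j_n$. The sum may be taken over any interval containing the variables of the element.

**Theorem 1.** *For every simple $\mathfrak g$ there is an injective homomorphism $\Phi:\mathcal P\to\mathcal W(\mathfrak g)$ with the following properties.*

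*(i) $\mathcal K$ is an Ore domain, and $\Phi$ extends to an isomorphism from the gauge-invariant part of $\operatorname{Frac}\mathcal K$ onto $\mathcal W(\mathfrak g)$.*

*(ii) $\Phi$ turns the shift $J(n)\mapsto J(n+1)$ into the shift $x^i_n\mapsto x^i_{n+h}$.*

*(iii) $\Phi$ and $\Phi^{-1}$ are local. Up to a bounded margin, the currents on $[n_0,n_1]$ correspond to the variables on $[hn_0,hn_1]$.*

The proof occupies 2.a–2.d. We find the same chain of $q$-bosons in the currents and in the free fields.

### *2.a Bosonic chains.*

Let $A=U_q(\mathfrak n)$, with generators $\theta_i$ of degree $\alpha_i$ and the quantum Serre relations. On the free algebra define $\partial_j$ by
$$\partial_j\theta_i=\delta_{ij},\qquad \partial_j(uu')=(\partial_ju)u'+q^{(\alpha_j,|u|)}u\,\partial_ju'.$$
We use three standard facts [11]. They also hold with $q$ inverted or with the order of factors reversed.

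* **(A1)** The $\partial_j$ annihilate the Serre elements. Polynomials of degree $\beta$ in the $\partial_j$ give all linear forms on $A_\beta$.
* **(A2)** If two families $\theta'_i,\theta''_i$ obey the Serre relations and $\theta''_j\theta'_i=q^{(i,j)}\theta'_i\theta''_j$, then the $\theta'_i+\theta''_i$ obey them too.
* **(A3)** $A$ is a domain of polynomial growth.

Recall also that a domain is Ore if its finitely generated subalgebras have polynomial growth.

**Lemma 1.** *Let $\mathcal R'\subset\mathcal R$ be algebras, and let $\theta_i\in\mathcal R$ obey the Serre relations. Suppose that $\mathcal R$ is spanned by the products $u(\theta)x$ with $u\in A$, $x\in\mathcal R'$. Suppose also that linear operators $d_j$ satisfy $d_j(u(\theta)x)=c_j(\partial_ju)(\theta)\,x$ with scalars $c_j\ne0$.*

*(a) The map $A\otimes\mathcal R'\to\mathcal R$ is bijective, and the common kernel of the $d_j$ is $\mathcal R'$.*

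*(b) Let $\mathcal R$ be an Ore domain, and let the $d_j$ be skew derivations of $\operatorname{Frac}\mathcal R$. If all $d_j\phi=0$, then $x\phi\in\mathcal R'$ for some nonzero $x\in\mathcal R'$.*

*Proof.* Consider $\sum u_k(\theta)x_k$, where the $u_k$ form a homogeneous basis of $A$. Choose $u_k$ of maximal height among those with $x_k\neq0$. By (A1), some polynomial in the $d_j$, homogeneous of that height, sends the sum to $x_k$. This proves (a). It also shows that every nonzero subspace stable under the $d_j$ contains a nonzero element of $\mathcal R'$.

For (b), apply this to $\{x\in\mathcal R:x\phi\in\mathcal R\}$. This space is nonzero by the Ore condition, and stable because $d_j(x\phi)=d_j(x)\phi$. For $x\in\mathcal R'$ in it, all $d_j$ kill $x\phi$, so $x\phi\in\mathcal R'$. ∎

A *chain* is a family $y_{i,m}$ ($i\in I$, $m\in\mathbb Z$), with weights $\operatorname{wt}y_{i,m}=(-1)^{m+1}\alpha_i$, that obeys the Serre relations in each layer $m$ and, for $m<m'$,
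$$y_{i,m}y_{j,m'}=q^{-(\operatorname{wt}y_{i,m},\operatorname{wt}y_{j,m'})}y_{j,m'}y_{i,m}+\delta_{ij}\delta_{m+1,m'}\,c_{i,m},\qquad c_{i,m}\in\Bbbk^\times.\tag{6}$$
The *bosonic extension* $B$ [8,9] is the algebra with these generators and relations, for $c_{i,m}=1-q_i^2$. Let $B_0$ be its weight zero part.

Any chain can be rescaled to have these constants. Two such rescalings differ by a character of the weight, so a chain defines a canonical homomorphism from $B_0$.

**Lemma 2.** *A chain in a nonzero algebra, graded compatibly with the weights, generates a copy of $B$.*

*Proof.* By (6), $B$ is spanned by ordered products $u_{m_0}(y_{\cdot,m_0})\cdots u_{m_1}(y_{\cdot,m_1})$ with $u_m\in A$. The operators
$$d_j(x)=y_{j,m_0-1}\,x-q^{-(\operatorname{wt}y_{j,m_0-1},\operatorname{wt}x)}x\,y_{j,m_0-1}$$
act as nonzero multiples of $\partial_j$ on layer $m_0$, and kill the later layers. By Lemma 1(a) and induction on the number of layers, the ordered products of basis elements are linearly independent. ∎

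### *2.b The chain in the currents.*

Give $\mathcal K_{\rm loc}$ the new product
$$x\circ x'=q^{-\omega(\deg x,\deg x')/2}xx'.$$
This does not change the product in $\mathcal P$. By (4) the minors become central. They generate the group algebra of $\Gamma_1=\ker(\operatorname{wt})$.

Let $\bar{\mathcal K}$ be the quotient of the twisted algebra by the relations $D_\lambda(n)=1$. It is graded by weight. Each component of $\mathcal K_{\rm loc}$ of degree $\gamma$ maps bijectively onto the component of $\bar{\mathcal K}$ of weight $\operatorname{wt}\gamma$. In particular $\mathcal P\cong\bar{\mathcal K}_0$.

For $\lambda=-\varpi_i$ put
$$a_i(n)=\langle\xi_\lambda|J(n)|e_iv_\lambda\rangle,\qquad b_i(n)=\langle\xi_\lambda f_i|J(n)|v_\lambda\rangle .$$
These have weights $-\alpha_i$ and $\alpha_i$. For $sl_2$ they are $J_n^{21}$ and $J_n^{12}$.

**Proposition 1.** *The elements $y_{i,2n}=a_i(n)$, $y_{i,2n+1}=b_i(n)$ form a chain that generates $\bar{\mathcal K}$. Hence $\bar{\mathcal K}\cong B$ and $\mathcal P\cong B_0$.*

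*Proof. Different sites.* Take $x\in O(n)$ with row weight $\rho$, and $x'\in O(n+1)$ with column weight $\kappa'$. Then
$$\omega(\deg x,\deg x')=(\operatorname{wt}x,\operatorname{wt}x')+(\rho,\kappa'),$$
while the Cartan part of (2) is $q^{(\rho,\kappa')}$. So the leading term of the exchange relation in $\bar{\mathcal K}$ has the factor $q^{-(\operatorname{wt}x,\operatorname{wt}x')}$ required by (6). For more distant sites the same factor comes from the twist alone.

The other terms of $R$ vanish when the left factor in (2) is $a_j$, or the right factor is $b_j$. In the two remaining cases one term survives, since $f_ke_jv_\lambda=\delta_{jk}v_\lambda$ and $\xi_\lambda f_je_k=\delta_{jk}\xi_\lambda$ for $\lambda=-\varpi_j$. For homogeneous $x=\langle\xi|J(n)|v\rangle$ we get, in $\bar{\mathcal K}$,
$$\begin{aligned}b_j(n-1)\,x-q^{-(\alpha_j,\operatorname{wt}x)}x\,b_j(n-1)&\doteq\langle\xi|J(n)|f_jv\rangle,\\ x\,a_j(n+1)-q^{(\alpha_j,\operatorname{wt}x)}a_j(n+1)\,x&\doteq\langle\xi e_j|J(n)|v\rangle.\end{aligned}\tag{7}$$
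The omitted scalars depend only on the weights. Taking $x=a_i(n)$ and $x=b_i(n)$ gives all relations (6) between different sites.

*One site.* Let $x$ be an element of definite weight in the image of $O(n)$. Using the minors, lift it to a $\Gamma$-homogeneous element of $O(n)$. Suppose that the left sides of (7) vanish for all $j$. Then the lift is killed by all $f_j$ in the column and all $e_j$ in the row. By the Peter–Weyl decomposition it is a multiple of a principal minor, so $x$ is a scalar.

The left sides of (7) are skew derivations in $x$. The first acts as a multiple of $\partial_j$ on polynomials in the $a_i(n)$ and kills the $b_i(n)$. The second is its mirror image, with $a$ and $b$ exchanged. By (A1), both kill the Serre elements in the $a_i(n)$ and in the $b_i(n)$. These are therefore scalars of nonzero weight, so they vanish.

Both derivations also kill $a_ib_k-q^{(i,k)}b_ka_i$. For example, the first gives a multiple of $\delta_{ij}(1-q^{(i,k)-(j,k)})b_k=0$. So this element is a scalar, and it vanishes for $i\ne k$ by weight.

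For $i=k$, apply the counit $\varepsilon\langle\xi|J|v\rangle=\xi(v)$ to the products (1):
$$\varepsilon(b_ia_i)=(\xi_\lambda f_i\otimes\xi_\lambda)R_{21}(v_\lambda\otimes e_iv_\lambda)=0,$$
$$\varepsilon(a_ib_i)=(\xi_\lambda\otimes\xi_\lambda f_i)R_{21}(e_iv_\lambda\otimes v_\lambda)\doteq q_i-q_i^{-1}.$$
Thus $a_ib_i$ is not a multiple of $b_ia_i$, and the scalar is nonzero. This completes (6).

*Generation.* Put $a_i$ in the first slot of (3), and $x=\langle\xi|J|v\rangle$ in the second. The result expresses $\langle\xi|J|e_iv\rangle$ in $\bar{\mathcal K}$ through $a_ix$ and $xa_i$. Likewise $\langle\xi f_i|J|v\rangle$ is expressed through $b_ix$ and $xb_i$. Starting from the minors, these operations produce all of $O(n)$. Lemma 2 finishes the proof. ∎

### *2.c The chain in the free fields.*

Cut the sequence $\dots I_+I_-I_+I_-\dots$ into blocks of $h$ consecutive groups. Each block is a reduced word for $w_0$ [12]. The shift $n\mapsto n+h$ takes block $m$ to block $m+2$.

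We use Feigin's conjecture, proved by Joseph and Berenstein [13, Theorem 0.5]. It states the following. Take any reduced word $(i_1,\dots,i_\nu)$ of $w_0$, and variables $x_k$ with $x_kx_l=q^{(i_k,i_l)}x_lx_k$ for $k<l$. Then
$$\theta_j\mapsto E_j=\sum_{i_k=j}x_k$$
identifies $\mathcal A=\operatorname{Frac}A$ with the skew field generated by the $x_k$.

Choose a word beginning with $i$ and put $\ell_i=x_1^{-1}\in\mathcal A$. Choose a word ending with $i$ and put $r_i=x_\nu^{-1}\in\mathcal A$. Both have degree $-\alpha_i$, and
$$E_j\ell_i=q^{(i,j)}\ell_iE_j+\delta_{ij}(1-q_i^2),\qquad r_iE_j=q^{(i,j)}E_jr_i+\delta_{ij}(1-q_i^2).\tag{8}$$
The automorphism $\iota$ in the next proof is a form of the known quantum twist [14].

**Lemma 3.** *(a) The $\ell_i$ obey the Serre relations and generate the skew field $\mathcal A$. The same holds for the $r_i$.*

*(b) We have $\ell_ir_j-q^{(i,j)}r_j\ell_i=\delta_{j,i^*}C_i$ with $C_i\ne0$. For homogeneous $x\in\mathcal A$,*
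$$C_ix=q^{(\alpha_{i^*}-\alpha_i,|x|)}xC_i.$$

*Proof.* We first show that if $s\neq0$ has degree $\gamma$ and $sE_j=q^{(\mu,\alpha_j)}E_js$ for all $j$, then
$$\gamma+\mu=(\gamma-\mu)^*.\tag{9}$$
For $\lambda\in P$ let $\lambda_k=s_{i_k}\cdots s_{i_1}\lambda$, and write $\lambda_{k-1}-\lambda_k=n_k\alpha_{i_k}$. The monomial $Z=x_1^{n_1}\cdots x_\nu^{n_\nu}$ has degree $\lambda+\lambda^*$. Since $(\lambda_{k-1}+\lambda_k,\alpha_{i_k})=0$, we have $Zx_k=q^{(\lambda-\lambda^*,\alpha_{i_k})}x_kZ$. Hence
$$sZ=q^{(\mu,\lambda+\lambda^*)}Zs\qquad\text{and}\qquad Zs=q^{(\lambda-\lambda^*,\gamma)}sZ.$$
As $\lambda$ is arbitrary, (9) follows.

(a) By (8), the map $x\mapsto E_jx-q^{-(\alpha_j,|x|)}xE_j$ acts on polynomials in the $\ell_i$ as $(1-q_j^2)\partial_j$. A Serre element in the $\ell_i$ therefore has $\mu=\gamma\ne0$, and it vanishes by (9). By Lemma 1(a), $E_i\mapsto\ell_i$ is injective on $A$. It extends to a degree-reversing embedding $\iota:\mathcal A\to\mathcal A$.

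Apply $\iota$ to the second relation in (8) and compare with the first. This shows that $s=E_j-\iota(r_j)$ is killed by all the operators
$$d'_i(x)=\ell_ix-q^{-(\alpha_i,|x|)}x\ell_i.$$
On $A$ these are nonzero multiples of the $\partial_i$ with $q$ inverted. By Lemma 1(b) with $\mathcal R'=\Bbbk$, the element $s$ is a scalar. It has degree $\alpha_j$, so $s=0$. Thus $\iota$ is an automorphism taking $r_j\mapsto E_j\mapsto\ell_j$, which proves (a).

(b) Put $C_{ij}=\ell_ir_j-q^{(i,j)}r_j\ell_i=d'_i(r_j)$. Move $E_k$ through $C_{ij}$ by (8). The terms proportional to $r_j$ cancel, as do those proportional to $\ell_i$, leaving
$$C_{ij}E_k=q^{(\alpha_j-\alpha_i,\alpha_k)}E_kC_{ij}.$$
If $C_{ij}\neq0$, then (9) gives $\alpha_i=\alpha_j^*$. If $C_{ii^*}$ also vanished, $d_i'$ would kill every $r_j$, hence all of $\mathcal A$ by (a). But $d'_i(E_i)\neq0$. ∎

Let $\mathcal F_m\cong\mathcal A$ be the skew field of block $m$. Write $E_{j,m},\ell_{i,m},r_{i,m},C_{i,m}$ for the copies of the above elements in it. Then $\Sigma_j=\sum_mE_{j,m}$.

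Adjoin to $\mathcal F$ commuting invertible vertex operators $V_{i,0}$, subject to the case $m=0$ of
$$V_{i,m}\,x=q^{\pm(\alpha_i,|x|)}x\,V_{i,m}\qquad(x\in\mathcal F_k;\ \ +\text{ for }k>m,\ \ -\text{ for }k\le m).\tag{10}$$
Define the other $V_{i,m}$ by
$$V_{i^*,m}V_{i,m-1}C_{i,m}=1.\tag{11}$$
By (5) and Lemma 3(b), the product $V_{i,m-1}C_{i,m}$ has exchange exponent $-(\alpha_{i^*},|x|)$ for $k>m$, and $+(\alpha_{i^*},|x|)$ for $k\le m$. So (10) holds for all $m$. The same rules show that the $V_{i,m}$ with fixed $m$ commute.

The extended skew field has two gradings. The degree is extended by $|V_{i,m}|=\alpha_i$. The weight is defined by $\operatorname{wt}\mathcal F=0$ and $\operatorname{wt}V_{i,0}=-\alpha_i$. Put
$$Y_{i,m}=V_{i,m}\big(r_{i,m}+q_i^2\,\ell_{i,m+1}\big).\tag{12}$$

**Proposition 2.** *Let $y_{i,m}=Y_{i,m}$ for even $m$, and $y_{i,m}=Y_{i^*,m}$ for odd $m$. These elements have degree zero, commute with all $\Sigma_j$, and form a chain.*

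*Proof.* The degrees and weights follow from (11). Write $Y^-_{i,m}=V_{i,m}r_{i,m}$ and $Y^+_{i,m}=V_{i,m}\ell_{i,m+1}$. By (10), $Y^-_{i,m}$ commutes with all blocks except $m$, and $Y^+_{i,m}$ with all blocks except $m+1$. By (8),
$$[Y^-_{i,m},E_{j,m}]=\delta_{ij}(1-q_i^2)V_{i,m},\qquad[Y^+_{i,m},E_{j,m+1}]=-\delta_{ij}q_i^{-2}(1-q_i^2)V_{i,m}.$$
Hence $[Y_{i,m},\Sigma_j]=0$.

Moving the $V$'s to the left in a monomial in the $Y^-_{i,m}$ produces a factor that does not depend on the order of the letters. So the $Y^-_{i,m}$ obey the Serre relations by Lemma 3(a), and likewise the $Y^+_{i,m}$. Moreover $Y^+_{j,m}Y^-_{i,m}=q^{(i,j)}Y^-_{i,m}Y^+_{j,m}$. By (A2), the $Y_{i,m}$ obey the Serre relations.

It remains to check (6). Let us say that $z$ has exponent $t$ with $x$ if $zx=q^txz$. The exponents with $V_{j,m}$ and $C_{j,m+1}$ are $-(i,j)$ and $0$ for $Y^-_{i,m}$. For $Y^+_{i,m}$ they are $(i,j)$ and $-2(i,j)$. By (11), both elements have exponent $(i,j)$ with $V_{j^*,m+1}$. They commute with all later $C$'s, so the exponent changes sign at each further step, as (6) requires.

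Both elements commute with $r_{\cdot,m'}$ and $\ell_{\cdot,m'+1}$ for $m'>m$, with the single exception
$$[Y^+_{i,m},r_{j^*,m+1}]=\delta_{ij}V_{i,m}C_{i,m+1}.$$
Using (11) again, we get
$$Y^+_{i,m}Y_{j^*,m+1}=q^{(i,j)}Y_{j^*,m+1}Y^+_{i,m}+\delta_{ij}q_i^2.\tag{13}$$
This proves (6), with $c_{i,m}=q_i^4$. ∎

### *2.d The Miura transformation.*

By Lemma 2, Proposition 2 embeds $B$ in a skew field. In weight zero the vertex operators cancel by (11), so $B_0$ lands in $\mathcal W(\mathfrak g)$. Define $\Phi$ as the composition
$$\mathcal P\cong B_0\hookrightarrow\mathcal W(\mathfrak g).$$
Both chains are shifted by two layers under the translations in (ii). The homomorphisms from $B_0$ are canonical, so (ii) follows.

The twisted $\mathcal K_{\rm loc}$ is isomorphic to $B\otimes\Bbbk[\Gamma_1]$, which is a domain with polynomial growth on finitely generated subalgebras. Untwisting preserves these properties, so $\mathcal K$ is an Ore domain.

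Let $\phi\in\operatorname{Frac}\mathcal K$ be gauge invariant, and write $x\phi=x'$ with $x,x'\in\mathcal K$, $x\neq0$. Taking homogeneous components, we may assume that $x$ and $x'$ have the same degree. Multiplying on the left by a nonzero element of the opposite degree gives $\phi\in\operatorname{Frac}\mathcal P$.

It remains to prove surjectivity. Let $\phi\in\mathcal W(\mathfrak g)$. After a shift, assume that it depends only on blocks $1,\dots,N$, with $N\ge3$. Let $\mathcal R'$ be generated by the $V_{i,0}^{\pm1}$ and the $y_{i,m}$ with $1\le m<N$. Let $\mathcal R$ be generated by $\mathcal R'$ and the $\ell_{i,1}$.

The $V_{i,0}$ $q$-commute with all these generators. The elements $Y^+_{i,0}=V_{i,0}\ell_{i,1}$ obey the relations (6) with the later layers, by (13) and the preceding computation. So $\mathcal R$ is spanned by the products $u(\ell_{\cdot,1})x$ with $x\in\mathcal R'$. It has polynomial growth, and is an Ore domain.

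Its skew field of fractions contains $\mathcal F_1$ by Lemma 3(a). Suppose it contains $\mathcal F_1,\dots,\mathcal F_m$ with $m<N$. Then it contains the $V_{i,m}$ by (11), the $\ell_{i,m+1}$ by (12), and hence $\mathcal F_{m+1}$. Therefore $\phi\in\operatorname{Frac}\mathcal R$.

Take $\Sigma_j=E_{j,1}+\dots+E_{j,N}$, and consider the skew derivations
$$d_j(x)=\Sigma_jx-q^{-(\alpha_j,|x|)}x\Sigma_j.$$
They kill $\phi$ and $\mathcal R'$, and $d_j\ell_{i,1}=\delta_{ij}(1-q_i^2)$. Lemma 1(b) gives $x\phi=x'$ with $x,x'\in\mathcal R'$ and $x\neq0$.

Since $\phi$ has degree and weight zero, we may take $x$ and $x'$ homogeneous of the same degree and weight. Then they are the same monomial in the $V_{i,0}$ times two elements of $B$ of equal weight. Cancel the monomial, and multiply on the left by a product of $y$'s of the opposite weight. This gives $\phi\in\operatorname{Frac}B_0$ and proves (i).

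Finally, site $n$ corresponds to layers $2n$ and $2n+1$. A weight zero element in layers $m_0,\dots,m_1$ involves only blocks $m_0,\dots,m_1+1$. Conversely, the argument above used only layers $1,\dots,N-1$ for blocks $1,\dots,N$. This proves (iii). ∎

### *2.e Explicit formulas.*

For each simple root, the fields of [1] generalize to
$$F_{i,n}=b_i(n)\,a_i(n)\,D_{2\varpi_i-\alpha_i}(n),\qquad M_{i,n}=b_i(n)\,a_i(n+1)\,D_{\varpi_i}(n)D_{\varpi_i}(n+1).$$
Their images are
$$\Phi(F_{i,n})\doteq y_{i,2n+1}y_{i,2n},\qquad\Phi(M_{i,n})\doteq y_{i,2n+1}y_{i,2n+2}.$$

For $sl_2$, a block is a single variable $x_m$. We have $y_m=V_m(x_m^{-1}+q^2x_{m+1}^{-1})$ and $V_{m+1}V_m\doteq x_{m+1}^2$. The two images are then combinations of $1$, $U_m^{-1}$, $U_{m+1}$ and $U_m^{-1}U_{m+1}$, where $U_m=x_mx_{m+1}^{-1}$ and $U_mU_{m+1}=q^2U_{m+1}U_m$. This is the Miura form of the FTV generators used in [1].

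For $sl_3$, in a block with word $(1,2,1)$, one substitutes into (12)
$$\ell_1=x_1^{-1},\quad r_1=x_3^{-1},\quad\ell_2=x_2^{-1}x_3^{-1}(x_1+x_3),\quad r_2=(x_1+x_3)x_1^{-1}x_2^{-1}.$$

Theorem 1 has two consequences that are hidden on one side of the isomorphism. First, the translation of the gauge-invariant rational functions of the currents has a local $h$-th root, namely $x^i_n\mapsto x^i_{n+1}$.

Second, let $\mathfrak g'$ correspond to a connected subdiagram, with the restricted bilinear form and Coxeter number $h'$. By Lemma 2, the corresponding $y_{i,m}$ generate the bosonic extension of $\mathfrak g'$. Hence $\mathcal W(\mathfrak g')$ embeds locally in $\mathcal W(\mathfrak g)$, with $h'$ sites of the first matching $h$ sites of the second.

## 3. The Sugawara construction: the case against

We now pass to the classical limit, and ask for a lattice stress tensor whose brackets close exactly. Other meanings of "lattice Sugawara", such as a factorized shift operator [15] or Virasoro relations valid in a scaling limit [16], are not affected by what follows.

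Consider $d$ coordinates $u_n^a$ per site, vanishing at the vacuum. A *local field* is a formal power series in finitely many of them. Assume that the Poisson bracket is translation invariant, and that $\{u^a_n,u^b_m\}$ is a local field which vanishes for large $|n-m|$. Put
$$\Pi^{ab}(z)=\sum_kz^k\{u^b_k,u^a_0\}\big|_{u=0}.$$
We assume that the continuum limit is a current algebra of nondegenerate level:
$$\Pi(1)=0,\qquad\det\Pi'(1)\ne0.\tag{14}$$

For the lattice Kac–Moody algebra, take $J=e^u$ and $d=\dim\mathfrak g$, and let $\mathsf r$ be the classical $r$-matrix. By (2) and (3), at $J=1$ the bracket of $J(n)_1$ with $J(n-1)_2$, $J(n)_2$, $J(n+1)_2$ equals $-\mathsf r_{21}$, $\mathsf r_{21}-\mathsf r_{12}$, $\mathsf r_{12}$ respectively. So $\Pi(1)=0$, and $\Pi'(1)$ is proportional to the Casimir tensor. Thus (14) holds.

Call a local field $T$ *of Sugawara type* if on constant configurations $u_n\equiv u$ it has the form
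$$T=T(0)+\tfrac12G(u,u)+O(u^3),\qquad G\text{ nondegenerate}.$$
This holds whenever the substitution $u_n=\Delta\,j(n\Delta)$ gives, as the first nonconstant term, a nonzero multiple of $\Delta^2\big[\tfrac12(j,j)+(\rho,j')\big]$. The twist $\rho$ is arbitrary.

Given local fields $S^1,\dots,S^p$, let $\mathcal S$ be the algebra of power series in finitely many of their translates $S^\alpha_n-S^\alpha_n(0)$. Call the family *closed* if all the brackets $\{S^\alpha_n,S^\beta_m\}$ lie in $\mathcal S$. An example is the FTV algebra, whose nonzero brackets are
$$\{S_k,S_{k+1}\}=\varkappa S_kS_{k+1}(1-S_k-S_{k+1}),\qquad\{S_k,S_{k+2}\}=-\varkappa S_kS_{k+1}S_{k+2},\tag{15}$$
with $\varkappa\ne0$.

**Theorem 2.** *Assume (14).*

*(a) If $S^1,\dots,S^p$ is closed and $\mathcal S$ contains a field of Sugawara type, then $p\ge d$.*

*(b) If $d\ge3$, the FTV algebra cannot be realized by Sugawara fields even on a finer lattice. That is, for no $p$ are there local fields $S_k$ obeying (15) such that translation sends $S_k$ to $S_{k+p}$, each $S_k(0)=\frac14$, and $S_1+\dots+S_p$ is of Sugawara type.*

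The value $\frac14$ is the one at which (15) has its Virasoro limit. The bound in (a) is attained by the coordinates themselves.

*Proof.* The idea is that a stress tensor must move every field along the lattice, whereas a closed family cannot carry anything beyond a fixed distance, apart from itself.

*Step 1: the linearized flow.* Let $T\in\mathcal S$ be of Sugawara type. Put $H=\sum_nT_n$ and $X=\{H,\cdot\}$. The gradient of $H$ vanishes at $u=0$, so $X$ vanishes there. On a plane wave $u_n=\varepsilon z^nv$,
$$X^k(u_0)=\varepsilon L(z)^kv+O(\varepsilon^2),\qquad L(z)=\Pi(z)G(z).$$
Here $G(z)$ is the symbol of the Hessian of $H$, and $G(1)=G$. By (14), the Laurent polynomial matrix $L$ satisfies
$$L(1)=0,\qquad\det L(z)\not\equiv0.\tag{16}$$

*Step 2: confinement.* We claim that there is an $N$, independent of $k$, such that $X^k(u^a_0)$ is a finite $\mathcal S$-linear combination of local fields depending only on $u_{-N},\dots,u_N$. The argument is the usual Poincaré–Birkhoff–Witt reordering for Lie–Rinehart algebras [17].

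Put $X^\alpha_n=\{S^\alpha_n,\cdot\}$. By closure and the chain rule, these derivations preserve $\mathcal S$, and their commutators are finite $\mathcal S$-linear combinations of the $X^\alpha_n$. On any local field, $X$ also acts as such a combination. So $X^k(u_0^a)$ is an $\mathcal S$-linear combination of words
$$X^{\alpha_1}_{n_1}\cdots X^{\alpha_l}_{n_l}(u^a_0).$$

Choose $N_0$ so that $X^\alpha_n(u^a_0)=0$ for $|n|>N_0$. Exchanging two adjacent letters changes a word by an $\mathcal S$-linear combination of shorter words. A letter with $|n|>N_0$ can therefore be moved to the right end, where it gives zero. By induction on length, only words with all $|n_j|\le N_0$ are needed.

These words involve finitely many vector fields, each with finitely many nonzero components. All those components depend only on $u_{-N},\dots,u_N$ for some $N$. This proves the claim.

*Step 3: counting.* On the plane wave, $S^\alpha_n=S^\alpha_n(0)+\varepsilon z^n(s(z)v)^\alpha+O(\varepsilon^2)$, where $s(z)$ is a $p\times d$ Laurent polynomial matrix. Suppose that $s(z)v(z)=0$ for a nonzero Laurent polynomial vector $v(z)$. Then no element of $\mathcal S$ has a term linear in $\varepsilon$ on this wave. By Step 2,
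$$L(z)^kv(z)=M_k(z)v(z),$$
where the matrix $M_k$ contains only the powers $z^{-N},\dots,z^N$.

The right side has degrees in a range independent of $k$. The left side is divisible by $(z-1)^k$, by (16). Both therefore vanish for large $k$, which contradicts $\det L\not\equiv0$. Hence $s(z)$ has rank $d$ over $\mathbb C(z)$, and (a) follows.

*Step 4: finer lattices.* In case (b), take $T=\log4S_1+\dots+\log4S_p$. Its sum over the lattice generates the Volterra flow
$$X(S_k)=2\varkappa S_k(S_{k+1}-S_{k-1}).$$
This flow vanishes at the vacuum. We check that $T$ is of Sugawara type. On constant configurations put $S_k=\frac14+\sigma_k+O(u^2)$, with $\sigma_k$ linear in $u$.

By (14), $\sum_m\{u_m^b,u_0^a\}$ vanishes at $u=0$. Since $T$ has vanishing gradient on constant configurations, $X$ vanishes at the vacuum and $L(1)=0$. Linearizing the Volterra flow on constant configurations then gives $\sigma_{k+1}=\sigma_{k-1}$. Together with $\sum_{k=1}^p\sigma_k=0$, this leaves $\sigma_k=(-1)^k\sigma$ for a single linear form $\sigma$. So the Hessian of $T$ on constants differs from $4G$, where $G$ is the Hessian of $S_1+\dots+S_p$, by a multiple of $\sigma^2$.

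If $\sigma=0$, then $T$ is of Sugawara type. To cover both cases, apply Steps 1–3 to $T'=S_1+\dots+S_p$, which is of Sugawara type by assumption. They show that $s(z)$ has rank $d$. The linearized flow of $T$ satisfies $s(z)L(z)=\Lambda(z)s(z)$, where $\Lambda(z)$ is the linearized Volterra flow. Its eigenvalues are
$$\tfrac\varkappa2(w-w^{-1}),\qquad w^p=z.$$
Since $s$ is injective, the characteristic polynomial of $L(z)$ divides that of $\Lambda(z)$. Both are monic with Laurent polynomial coefficients, so we may set $z=1$. Now $L(1)=0$, while at most two eigenvalues of $\Lambda(1)$ vanish. Hence $d\le2$. ∎

For the lattice Kac–Moody algebra, $d=\dim\mathfrak g\ge3$. Thus no regular, translation covariant FTV field has the twisted Sugawara tensor as its limit, and any regular closed replacement needs $\dim\mathfrak g$ fields. This is the counting conjecture of [1] for such fields.

Two further assertions of [1] follow in their conformal form.

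* Take $d\ge2$ commuting abelian lattice currents and compose with the classical Miura maps. Part (a) shows that no regular local function of $d$ commuting FTV fields obeys (15) and tends to the sum of their stress tensors.
* Take the classical currents $u^i_n=\log(x^i_n/x^i_{n+1})$ of (5). Here $\Pi(1)=0$, and $\Pi'(1)$ is proportional to the matrix $(i,j)$. So a closed family containing the stress tensor of $\mathcal W(\mathfrak g)$ has at least $\operatorname{rank}\mathfrak g$ members. In particular, lattice $W_{N_1}$ does not embed regularly in lattice $W_{N_2}$, $N_1<N_2$, with the same lattice and the same stress tensor. By 2.e, quantum embeddings do exist once these requirements are dropped.

The element $A^{\rm sug}_n$ proposed in [6, eq. (5.2)] is covariant only under shifts by two sites, so Theorem 2 does not apply to it. It can be tested directly. In the notation of [6], with the ghosts set to zero, the parts of $A_0,A_1,A_2$ quadratic in $e,f$ contain the monomials
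$$A_0:\ e_0f_1,\ e_1f_2;\qquad A_1:\ e_2f_2,\ e_3f_3;\qquad A_2:\ e_2f_3,\ e_3f_4.$$
Since $\{e_2,f_2\}=1$ at the vacuum, $\{A_0,A_2\}$ contains $e_1f_3$, and only the pair $e_1f_2$, $e_2f_3$ produces this monomial. It does not occur in $A_0A_1A_2$. As printed, the element therefore fails the second FTV relation.

Our results leave open Theorem 1 at roots of unity, and the Sugawara problem for fields that are singular at $J=1$ or covariant only under a sublattice of translations.
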